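# Exact Lyapunov dimension of the Rössler attractor and Eden's conjecture for large $c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov and Mokaev tested Eden's conjecture for the Rössler system numerically at one parameter point. We prove it for the Rössler attractor on an unbounded parameter set with nonempty interior, which includes chaotic regimes with $b=0.2$. On this set the Lyapunov dimension of the attractor equals that of the period-1 unstable periodic orbit, and every other ergodic measure has smaller dimension. The value lies strictly between the dimensions of the two equilibria, so Leonov's conjecture fails there. For the classical parameters we prove the upper bound $2.34$.

## I. Rössler attractor and its period-1 unstable periodic orbit

We study the Rössler system [1]

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c),\tag{1}$$

with $a,b,c>0$ and $c^2>4ab$. Its equilibria are

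$$O^\pm=(x^\pm,\,-x^\pm/a,\,x^\pm/a),\qquad x^\pm=\tfrac12\big(c\pm\sqrt{c^2-4ab}\big).$$

By an *attractor* we mean the maximal invariant set of a compact trapping region. Transitivity is not required. An attractor is *self-excited* with respect to an equilibrium if its basin meets every neighborhood of that equilibrium.

For the classical values $a=b=0.2$, $c=5.7$, Kuznetsov and Mokaev [2] located the period-1 unstable periodic orbit (UPO) by delayed feedback. They compared its Lyapunov dimension numerically with those of the equilibria and of a grid of points on the attractor. Computer-assisted proofs give a trapping region at these parameters [3] and SRB measures at nearby ones [4].

We work analytically, with $c$ large. Fix any $A_1\ge 5/2$, put

$$L=\log\frac{c}{4\pi b},\qquad \theta=\Big(\frac{3L}{2c}\Big)^{1/3},\qquad A=2\pi ac\,\theta,$$

and assume

$$c^{-1}\le b\le 1,\qquad 5/2\le A\le A_1.\tag{2}$$

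The symbols $O$ and $o$ refer to $c\to\infty$ and are uniform under (2). We have $L\asymp\log c$, $\theta\to0$, $c\theta^3=3L/2$, $ac\asymp1/\theta$ and $a=O(\theta^2)$.

**Theorem 1.** *If (2) holds and $c$ is large enough, then:*

1. *System (1) has an attractor $\mathcal A$ containing exactly one period-1 orbit $\gamma$. This orbit is a saddle with unstable multiplier $\mu=1-A+o(1)$.*
2. *The equilibrium $O^-$ has a two-dimensional unstable manifold $W^u$, and $W^u\setminus\{O^-\}$ lies in the basin of $\mathcal A$. Thus $\mathcal A$ is self-excited, and $\mathcal A^-=\mathcal A\cup W^u$ is compact and invariant.*
3. *If $A\ge3.2$, the flow on $\mathcal A$ has positive topological entropy.*

The proof reduces the return map to the Ricker map [5], written in a logarithmic coordinate:

$$f(\rho)=\rho+A-e^\rho .$$

A formal large-$c$ reduction of (1) to an interval map, in a regime with many pulses per turn, was given by Fowler and McGuinness [6].

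Let $x=r\cos\varphi$, $y=r\sin\varphi$. Then

$$\dot r=ar\sin^2\varphi-z\cos\varphi,\qquad \dot\varphi=\Omega:=\Omega_0+\frac zr\sin\varphi,\qquad \Omega_0=1+a\sin\varphi\cos\varphi .$$

For $|\varphi|\le\pi$ define $g$ and $\rho$ by

$$g(\varphi)=\exp\int_0^\varphi\frac{a\sin^2s}{\Omega_0(s)}\,ds=1+O(a|\varphi|^3),\qquad r=g(\varphi)\Big(c+\frac{c\theta^2}2+\frac{\rho}{2\theta}\Big).$$

With $\varphi$ as the independent variable, (1) becomes

$$\frac{d\rho}{d\varphi}=-2\theta z\,\frac{\cos\varphi+a\sin\varphi}{g\,\Omega_0\Omega},\qquad \frac{dz}{d\varphi}=\frac b\Omega+kz,\qquad k=\frac{r\cos\varphi-c}{\Omega}.\tag{3}$$

Let $P$ be the return map to the half-plane $y=0$, $x<0$, in the coordinates $(\rho,z)$ taken at $\varphi=-\pi$. Let

$$J=\int_{-\pi}^{\pi}\frac{c-a-r\cos\varphi}{\Omega}\,d\varphi$$

be minus the time integral of the divergence over one turn. We allow complex initial data, so that Cauchy's estimates will control derivatives.

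**Lemma 1.** *Fix $M>0$. For large $c$, the maps $P$ and $J$ are defined and holomorphic on*

$$-\tfrac43c\theta\le\operatorname{Re}\rho_0\le M,\qquad |\operatorname{Im}\rho_0|\le1,\qquad |z_0|\le2 .$$

*Uniformly on this set,*

$$P(\rho_0,z_0)=\Big(\rho_0+A\big(1+\tfrac{\rho_0}{2c\theta}\big)-e^{\rho_0},\ 0\Big)+o(1).\tag{4}$$

*Also $J/c\to2\pi$ uniformly for bounded $\rho_0$.*

*Proof.* Put $\varepsilon=L^{-1/4}$. We follow the solution of (3) from $\varphi=-\pi$ for as long as

$$|z|\le c\theta,\qquad|\rho-\rho_0|\le e^M+1,\qquad|\rho-\rho_0|\le\varepsilon\ \text{ when }\varphi\le(1-\varepsilon)\theta.\tag{5}$$

We show that these inequalities stay strict, so that the solution reaches $\varphi=\pi$. Under (5),

$$c/4\le\operatorname{Re}r\le c+c\theta^2/2+O(1/\theta),\qquad \operatorname{Im}r=O(1/\theta),\qquad \Omega=1+O(\theta|\varphi|).$$

*Outer region, $2\theta\le|\varphi|\le\pi$.* Here $1-\cos\varphi\ge\varphi^2/5$, $\theta^2/2\le\varphi^2/8$ and $1/\theta=o(c\varphi^2)$. Treating $|\varphi|\le\pi/2$ and $|\varphi|\ge\pi/2$ separately, we get $\operatorname{Re}(r\cos\varphi-c)\le-c\varphi^2/14$. Hence $\operatorname{Re}k\le-c\varphi^2/20$ and

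$$d|z|/d\varphi\le2-c\varphi^2|z|/20.\tag{6}$$

Since $c\theta^2\to\infty$, it follows that $|z|\le2$ and $\rho-\rho_0=O(\theta)$ on $[-\pi,-2\theta]$.

*Inner region, $\varphi=\theta\tau$ with $|\tau|\le2$.* Put

$$Z=2\theta^2z,\qquad \psi(\tau)=\frac{3\tau-\tau^3}4,\qquad \beta=2\theta^3b=\frac{3L}{4\pi}e^{-L}.$$

Taylor expansion in (3) gives

$$\frac{d\rho}{d\tau}=-Z\big(1+O(\theta^2)\big),\qquad \frac{dZ}{d\tau}=\frac\beta\Omega+\theta kZ,\qquad \theta k=L\psi'(\tau)+\frac\rho2+O\big(\theta^2(L+|\rho_0|)\big).$$

For $s\le\tau$ write $\exp\int_s^\tau\theta k=e^{L(\psi(\tau)-\psi(s))}w(s,\tau)$. By (5) and $L\theta^2=o(\varepsilon)$,

$$w(s,\tau)=\exp\Big(\tfrac12\rho_0(\tau-s)\big(1+O(\theta^2)\big)+\mathcal E\Big),$$

where $\mathcal E=O(1)$ always and $\mathcal E=O(\varepsilon)$ for $\tau\le1+\varepsilon$. So $w$ is bounded. Since $|\rho_0|e^{\operatorname{Re}\rho_0/2}$ is bounded too,

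$$w=e^{\rho_0}+O(\varepsilon)\quad\text{on the square } |s+1|\le\varepsilon,\ |\tau-1|\le\varepsilon .$$

On $[-2,2]$ we have $\psi(2)\le\psi\le\psi(-2)$, and $Z(-2)=O(\theta^2)$. Variation of constants therefore gives

$$Z(\tau)=O(\theta^2)+\beta\int_{-2}^\tau e^{L(\psi(\tau)-\psi(s))}\,\frac{w(s,\tau)}{\Omega(s)}\,ds.\tag{7}$$

On the triangle $-2\le s\le\tau\le2$, the function $\psi(\tau)-\psi(s)$ attains its maximum $1$ only at $(s,\tau)=(-1,1)$, and $\psi''(\mp1)=\pm3/2$. Thus, for some $\kappa_0>0$,

$$\psi(\tau)-\psi(s)\le1-\kappa_0\big((s+1)^2+(\tau-1)^2\big).$$

By Laplace's method, the integral of $\beta e^{L(\psi(\tau)-\psi(s))}$ over the square is $\beta e^L\frac{4\pi}{3L}(1+o(1))=1+o(1)$. Over the rest of the triangle it is $O(Le^{-\kappa_0\sqrt L})=o(\varepsilon)$.

Consequently (7) yields three estimates:

- $Z=O(L^{1/2})$, that is, $z=O(c\theta L^{-1/2})$;
- $\int|Z|\,d\tau=o(\varepsilon)$ over any part of $[-2,1-\varepsilon]$;
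- $\int|Z|\,d\tau\le e^M+o(1)$ over any part of $[-2,2]$.

So (5) stays strict in the inner region, and $\rho=\rho_0-e^{\rho_0}+o(1)$ at $\tau=2$.

Because $\psi(2)=\min\psi$, formula (7) also gives $Z(2)=O(\theta^2+\beta)$, that is, $z(2\theta)=O(1)$. By (6), $z$ stays bounded on $[2\theta,\pi]$, $\rho$ changes there by $O(\theta)$, and $z(\pi)=O(1/c)$. Hence the solution exists on $[-\pi,\pi]$ and depends holomorphically on the data.

Passing from the coordinate at $\varphi=\pi$ to the coordinate at $\varphi=-\pi$ multiplies $r/g$ by $g(\pi)/g(-\pi)=1+\pi a+O(a^2)$. This adds $A(1+\rho_0/(2c\theta))+o(1)$ to $\rho$, which proves (4). For bounded $\rho_0$ we have $r/c\to1$ and $\Omega\to1$, so $J/c\to2\pi$. ∎

*Proof of Theorem 1.* Let $I=[-e^{A_1},A_1]$ and $Q=I\times[-1,1]$, and take $M=A_1+1$. Lemma 1 and Cauchy's estimates give

$$\|P-(f,0)\|_{C^3(Q)}\to0,\qquad\|J/c-2\pi\|_{C^2(Q)}\to0.\tag{8}$$

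(1) The map $f$ is concave, $f\le A-1$, and $f>-e^{A_1}$ at both ends of $I$. So $P(Q)\subset\operatorname{int}Q$ for large $c$. Let $\mathcal A$ be the union of the trajectories through $\bigcap_nP^n(Q)$.

The only fixed point of $(f,0)$ is $(\log A,0)$, with multipliers $1-A$ and $0$. By (8), $P$ has a unique fixed point in $Q$, and its multipliers are close to these. The trajectory through it is $\gamma$.

(2) The characteristic polynomial at $O^-$ is

$$(\lambda+x^+)(\lambda^2-a\lambda+1)+\frac b{x^+}(\lambda-a).$$

One root is $-x^++O(c^{-2})$. The other two have sum $a+O(c^{-2})$ and product $1+o(1)$. As $a\gg c^{-2}$, the eigenvalues satisfy

$$\operatorname{Re}\lambda_{1,2}=\tfrac a2(1+o(1)),\qquad\lambda_3=-c(1+o(1)).\tag{9}$$

Put $(\xi,\eta,\zeta)=(x,y,z)-O^-$ and $V=\xi^2+a\xi\eta+\eta^2-\zeta^2$. Since $\dot\zeta=z\xi-x^+\zeta$,

$$\dot V=a(\xi^2+a\xi\eta+\eta^2)-\zeta\big((2+2z)\xi+a\eta\big)+2x^+\zeta^2 .$$

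This form is positive definite, uniformly in $|z|\le1$, because $ax^+\to\infty$. Along a nonconstant trajectory in $W^u$, therefore, $V$ is positive and grows exponentially while $|z|\le1$.

The strip $|z|\le1$ cannot be left while $r\le0.6c$. So the trajectory reaches $r=c/2$ with $|z|\le1$. From there $\dot r=o(c)$ and $\dot\varphi=1+o(1)$, and it meets the section at $\rho=-c\theta(1+o(1))$.

By (4), on $[-\frac43c\theta,-e^{A_1}]$ each turn increases $\rho$ by an amount between $1/2$ and $A+o(1)$. Hence the trajectory enters $Q$. The forward images of a small circle around $O^-$ in $W^u$ then approach $\mathcal A$ uniformly, so $\mathcal A^-$ is compact.

(3) For $A\ge3.2$ we have $f^2(0)<0<f(0)$ and $f^3(0)<3A-1-e^{A-1}<0$. Thus $f$ maps $[f^2(0),0]$ over $[0,f(0)]$, and maps the latter interval over both. So $f$ has positive entropy.

By the theorem of Misiurewicz and Zgliczyński [7], continuous self-maps of $Q$ converging uniformly to $(f,0)$ have entropies with lower limit at least $h_{\rm top}(f)$. The claim follows from (8) and the compactness of $[3.2,A_1]$. ∎

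## II. Lyapunov dimension and the conjectures of Eden and Leonov

Let $F^t$ be the flow of (1), and let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $DF^t(u)$. As in [2, 8], $\dim_{\rm L}(t,u)$ is the Kaplan–Yorke value of the exponents $t^{-1}\log\sigma_i$. For a compact invariant set $K$,

$$\dim_{\rm L}(t,K)=\sup_{u\in K}\dim_{\rm L}(t,u),\qquad\dim_{\rm L}K=\inf_{t>0}\dim_{\rm L}(t,K).$$

The Douady–Oesterlé theorem [9] gives $\dim_{\rm H}K\le\dim_{\rm L}K$. The dimension of an ergodic measure will mean the Kaplan–Yorke value of its Lyapunov exponents $\lambda_1\ge\lambda_2\ge\lambda_3$.

*Eden's conjecture* [10] says that the largest local Lyapunov dimension on an attractor is attained at an equilibrium or on a UPO. *Leonov's conjecture*, examined numerically in [11], says that the Lyapunov dimension of the Rössler attractor equals that of one of the equilibria.

Exact formulas obtained by Leonov's method, such as the one for the Lorenz system [12], have an equilibrium as the maximizer. Matveev and Pogromsky [13] study the equilibrium value for a different Rössler system, with nonlinearity $y-y^2$. Periodic maximizers have been identified numerically in other systems by Parker and Goluskin [14]; see also the adapted-metric computations of Anikushin and Romanov [15]. For the chaotic attractor of (1) we know of no earlier proof of an exact value.

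**Theorem 2.** *Let (2) hold and let $c$ be large enough. Let $T$ be the period of $\gamma$. For every compact invariant set $K$ with $\gamma\subset K\subset\mathcal A^-$, and in particular for $K=\mathcal A$,*

$$\dim_{\rm L}K=\lim_{t\to\infty}\dim_{\rm L}(t,K)=\dim_{\rm L}\gamma=2+\frac{\log|\mu|}{\log|\mu|+\int_0^T(c-a-x)\,dt},\tag{10}$$

*where the integral is taken along $\gamma$. Every ergodic measure on $\mathcal A^-$ other than the one on $\gamma$ has strictly smaller dimension. Moreover,*

$$\dim_{\rm L}\gamma=2+\frac{\log(A-1)+o(1)}{2\pi c},\qquad\dim_{\rm L}O^-=2+\frac ac(1+o(1)),\qquad\dim_{\rm L}O^+=3.\tag{11}$$

We use the semi-uniform subadditive ergodic theorem [16, 17] in the following form. For a compact invariant set $K$ and $0\le s\le1$,

$$\lim_{t\to\infty}\frac1t\log\max_K\sigma_1\sigma_2\sigma_3^s=\max_{\text{ergodic measures on }K}(\lambda_1+\lambda_2+s\lambda_3).\tag{12}$$

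If the right side is negative, then $\dim_{\rm L}(t,K)\le2+s$ for all large $t$.

The idea of adding a coboundary to obtain a pointwise inequality is the basis of Leonov's method [8] and of ergodic optimization [18]. The next lemma supplies a suitable coboundary for the Ricker map.

**Lemma 2.** *Let $m=A-1\ge3/2$. There is a continuous function $h:\mathbb R\to\mathbb R$, equal to $\rho/m$ near $\log A$, such that*

$$G(\rho):=\log|f'(\rho)|-\log m+h(f(\rho))-h(\rho)<0\qquad\text{for }\rho\ne\log A .$$

*Here $G(0)=-\infty$. At $\rho=\log A$ we have $G=G'=0$ and $G''=-A/m^2$.*

*Proof.* Put $N=e^\rho$, $\ell=\log m$ and $\delta=A-m\ell$. The choice $h=\rho/m$ gives $mG=S$, where

$$S=m\log\frac{|1-N|}m+A-N .$$

The statements at $\log A$ follow by differentiating $S$.

For $N=1+me^v>1$ we have $S=m(v+1-e^v)$, which is negative unless $N=A$. For $N<1$ we have $S<\delta-AN$. This finishes the proof if $\delta\le0$.

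Suppose $\delta>0$. As $\delta$ decreases in $m$, this forces $m<3.6$ and $\delta<2$. Set

$$\kappa=\delta/A\in(0,1),\qquad\rho_1=1-\log2,\qquad mh(\rho)=\rho+\kappa(\rho_1-\rho)_+ .$$

Then $mG=S+\kappa(\rho_1-f(\rho))_+-\kappa(\rho_1-\rho)_+$. There are four cases.

*(a) $N<1$ and $f(\rho)\le\rho_1$.* Here $mG=S-\kappa(A-N)<-(A-\kappa)N<0$.

*(b) $N<1$ and $f(\rho)>\rho_1$.* Maximizing over $N$, we get

$$mG<\delta-AN+\kappa(\log N-\rho_1)\le\kappa\,[\,m+\log\delta-2\log A-\rho_1].$$

As a function of $m$, the bracket vanishes at $m=1$. Its derivative is $\frac{m-1}{m+1}-\frac{\log m}\delta$. This is nonpositive, since $\delta\le2$ and $\log m\ge2\frac{m-1}{m+1}$.

*(c) $N>1$ and $f(\rho)\ge\rho_1$.* Here $mG\le S$.

*(d) $N=1+me^v$ and $f(\rho)<\rho_1$.* Convexity gives $\log N\ge\log A+mv/A$, and we have $1-\kappa=m\ell/A$. Hence

$$\begin{aligned}mG&\le S+\kappa(\rho_1-\log N+N-A)\\&\le\frac{m^2}A\big[(\ell+\kappa)v-\ell(e^v-1)\big]-\kappa\log\frac{2A}e\\&\le\frac{\kappa m^2}A\big[\Phi(\kappa/\ell)-\Theta(m)\big],\end{aligned}$$

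where the last step maximizes over $v$, and

$$\Phi(s)=\Big(1+\frac1s\Big)\log(1+s)-1,\qquad\Theta(m)=\frac A{m^2}\log\frac{2A}e .$$

The function $\Phi$ increases and $\kappa/\ell$ decreases in $m$, so $\Phi(\kappa/\ell)$ decreases in $m$. The function $\Theta$ also decreases, because

$$(\log\Theta)'=\frac1A-\frac2m+\frac1{A\log(2A/e)}<0 .$$

To see this, use $\log(2A/e)>0.609$ for $m\le3$ and $\log(2A/e)>1$ for $m\ge3$.

Finally, $\Phi(\kappa/\ell)$ is less than $0.62$ at $m=1.5$ and less than $0.41$ at $m=1.8$, while $\Theta(1.8)>0.62$ and $\Theta(3.6)>0.43$. So the last bracket is negative both for $1.5\le m\le1.8$ and for $1.8\le m<3.6$. ∎

**Lemma 3.** *Let $p$ be the fixed point of $P$ in $Q$. For large $c$, every $P$-ergodic measure $\nu\ne\delta_p$ on $Q$ has top exponent*

$$\chi(\nu)<\frac{\log|\mu|}{J(p)}\int J\,d\nu .\tag{13}$$

*Proof.* By compactness it suffices to treat a sequence of parameters with $c_n\to\infty$ and $A_n\to A$, and to prove (13) for large $n$. Take $f$, $h$ and $G$ for the limit value $A$. Then $p_n\to p_\infty=(\log A,0)$.

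Choose eigenbases of $DP_n(p_n)$ converging to the standard basis, and let $\|\cdot\|_n$ be the Euclidean norm in which the $n$th basis is orthonormal. In the corresponding operator norm, $\|DP_n(p_n)\|_n=|\mu_n|$.

For a linear form $l_n$ to be chosen, put $H_n(\rho,z)=h(\rho)+z^2+l_n(\rho,z)$ and

$$G_n=\log\|DP_n\|_n-\frac{\log|\mu_n|}{J_n(p_n)}J_n+H_n\circ P_n-H_n .$$

Then $G_n(p_n)=0$. For any choice with $l_n\to0$, (8) shows that $e^{G_n}\to e^{G(\rho)-z^2}$ uniformly on $Q$.

Near $p_\infty$ the function $h$ is linear, and the top singular value of $DP_n$ is simple and nonzero. So on a fixed ball around $p_\infty$ we also have $G_n\to G(\rho)-z^2$ in $C^2$.

In particular, with $l_n=0$ the differential $dG_n(p_n)$ tends to $0$. The form $l_n$ adds $l_n\circ(DP_n(p_n)-\mathrm{Id})$ to this differential, and the matrices $DP_n(p_n)-\mathrm{Id}$ have bounded inverses. We can therefore choose $l_n\to0$ so that $dG_n(p_n)=0$.

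The limit Hessian at $p_\infty$ is $\operatorname{diag}(-A/m^2,-2)$. So for large $n$ the function $G_n$ is strictly concave on a smaller fixed ball, and is negative there except at $p_n$. Outside this ball it is negative by Lemma 2 and uniform convergence.

Hence $\int G_n\,d\nu<0$. The term $H_n\circ P_n-H_n$ has zero integral, and $\chi(\nu)\le\int\log\|DP_n\|_n\,d\nu$. This proves (13). ∎

*Proof of Theorem 2.* An ergodic measure of the flow on $\mathcal A$ is the suspension of a $P$-ergodic measure $\nu$. Let $\bar T$ be the mean return time, $\chi=\chi(\nu)$, and $\bar J=\int J\,d\nu>0$. By Liouville's formula, the exponents of the flow are

$$0,\qquad\chi/\bar T,\qquad-(\chi+\bar J)/\bar T ,$$

and the last one is negative.

If $\chi\le0$, the dimension of the measure is at most $2$. If $\chi>0$, it equals $2+\chi/(\chi+\bar J)$, which increases with $\chi/\bar J$. For $\nu=\delta_p$ this is the right side of (10), which we call $d$. By Lemma 3, every other measure on $\mathcal A$ has dimension less than $d$.

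The first formula in (11) follows from (8) and $\mu=1-A+o(1)$. The second follows from (9). The divergence at $O^+$ is $a-x^-=a(1-b/x^+)>0$, which gives the third. Since $a\to0$, we get $\dim_{\rm L}O^-<d$.

By Theorem 1(2), the only recurrent point of $\mathcal A^-\setminus\mathcal A$ is $O^-$. So we have accounted for all ergodic measures on $\mathcal A^-$. Each of them satisfies $\lambda_1+\lambda_2+s\lambda_3<0$ for $d-2<s\le1$. By (12), $\limsup_{t\to\infty}\dim_{\rm L}(t,K)\le d$.

Conversely, $\max_\gamma\sigma_1\sigma_2\sigma_3^{d-2}$ is submultiplicative in $t$ and has exponential growth rate $0$. It is therefore at least $1$ for every $t>0$. Thus $\dim_{\rm L}(t,K)\ge\dim_{\rm L}(t,\gamma)\ge d$ for every $t>0$, and (10) follows. ∎

## III. Dimension estimate for the classical parameters

Now let $a=b=0.2$ and $c=5.7$. Walawska and Wilczak [3, Theorem 4] proved that the first return map to $\{x=0,\ \dot x>0\}$ is defined on the rectangle

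$$B=\{(y,z)\in[-10.7,-2.3]\times[0.028,0.034]\}$$

and maps $B$ into itself. Let $\mathcal A_{\rm cl}$ be the union of the trajectories through the maximal invariant subset of $B$. On this compact set $z>0$.

**Theorem 3.** $\dim_{\rm H}\mathcal A_{\rm cl}\le\dim_{\rm L}\mathcal A_{\rm cl}\le2.34$.

*Proof.* **Step 1: $-11.7<y\le10.7$ on $\mathcal A_{\rm cl}$.** Consider a point where a trajectory arrives at $x=0$ from $x<0$. If $\dot x>0$, the point lies in $B$. Otherwise $y=-z$ and $\ddot x=(a+c)z-b\le0$. In both cases

$$-10.7\le y<0,\qquad z\le0.034.\tag{14}$$

While $x<0$ we have $r\dot r=ay^2-xz\ge0$, so $r\le10.7$ on $\mathcal A_{\rm cl}\cap\{x<0\}$. At a positive maximum of $y$ we have $x=-ay<0$. Hence $y\le10.7$.

For the lower bound we use

$$E=\tfrac12(x-c)^2+\tfrac12y^2+z,\qquad\dot E=ay^2+cy+b .$$

Note that $\dot E<0$ for $-11.7\le y\le-1$. Suppose that, after some crossing of $B$, $y$ first reaches $-11.7$ at time $t_2$. Then $\dot y(t_2)\le0$ and $r(t_2)>10.7$, so $0\le x(t_2)\le2.34$ and $E(t_2)>74$.

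Let $[t_0,t_2]$ be the longest interval ending at $t_2$ on which $x\ge0$. By (14), $E(t_0)<73.6$. So $y$ exceeds $-1$ somewhere in this interval, and there is a last time $t_1$ in it with $y=-1$. At that time $x\le0.2$ and $E>74$, hence $z>57$.

On $[t_1,t_2]$ we have $\dot y\ge ay$ and $\dot z\ge-cz$. Thus $t_2-t_1>1$, and on $[t_1,t_1+0.01]$ we have $z>53$ and $\dot x<-41$. This makes $x$ negative, a contradiction.

**Step 2: mean values.** Let a bar denote the mean over an ergodic measure on $\mathcal A_{\rm cl}$, and put $q=b/z$. The derivatives of $x$, $y$, $\log z$ and $E$ have zero mean, so

$$\bar y=-\bar z,\qquad\bar x=a\bar z,\qquad\bar q=c-a\bar z,\qquad a\,\overline{y^2}=c\bar z-b .$$

Averaging $(y+11.7)(10.7-y)\ge0$ gives $\overline{y^2}\le125.19+\bar z$. Hence $\bar z<4.6$.

**Step 3: exponents.** In the coordinates $(x,y,\log z)$ the variational equations are

$$\dot\xi=-\eta-z\omega,\qquad\dot\eta=\xi+a\eta,\qquad\dot\omega=\xi-q\omega .$$

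The form $Y=\xi^2+\eta^2+\bar z\omega^2$ satisfies

$$\tfrac12\dot Y=a\eta^2+(\bar z-z)\xi\omega-\bar zq\omega^2\ge-\Big(q+\frac{\bar z+z}{2\sqrt{\bar z}}\Big)Y .$$

Therefore $\lambda_3\ge-\bar q-\sqrt{\bar z}$. Also $\lambda_1+\lambda_2+\lambda_3=a-\bar q$. It follows that

$$\lambda_1+\lambda_2+s\lambda_3\le a-s(c-a\bar z)+(1-s)\sqrt{\bar z}.$$

For $s=0.34$ and $\bar z<4.6$ the right side is less than $-0.009$. Now apply (12). ∎

## IV. Conclusion

For parameters satisfying (2) with $c$ large, we have proved Eden's conjecture on the Rössler attractor, with a periodic maximizer, and established the relations

$$3=\dim_{\rm L}O^+>\dim_{\rm L}\gamma=\dim_{\rm L}\mathcal A=\dim_{\rm L}\mathcal A^->\dim_{\rm L}O^->2 .$$

Leonov's conjecture therefore fails in this region, even for the set $\mathcal A^-$, which contains $O^-$. The inequality $\dim_{\rm L}O^->\dim_{\rm L}\gamma$, found in [2] at the classical parameters, is reversed.

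Theorem 2 also shows that a computation which samples any other ergodic measure underestimates $\dim_{\rm L}\mathcal A$. In the same way, if the UPO of [2], with dimension $2.0274$, lies in the attractor, then the grid value $2.0160$ reported there cannot be an upper bound for the attractor's Lyapunov dimension.

Our threshold for $c$ is not explicit, and the exact formula (10) is not proved for $a=b=0.2$, $c=5.7$. At those parameters we obtain only Theorem 3, and the equality $\dim_{\rm L}\mathcal A_{\rm cl}=\dim_{\rm L}\gamma$ remains open.
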